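\documentclass[11pt]{amsart}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\p}[1]{\medskip\noindent\emph{#1}}

\title[Quotients by powers of multitwists]{Quotients of mapping class groups\\ by powers of multitwists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
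In many cases, the quotient of a mapping class group by a suitable large power of an element is known to be acylindrically hyperbolic. Mangioni and Sisto conjectured that such a quotient is always hierarchically hyperbolic. We disprove this conjecture for every closed surface of genus at least three. The quotient by any power of a bounding pair map does not embed in a hierarchically hyperbolic group, and for sufficiently divisible powers it is neither acylindrically hyperbolic nor residually finite. We also determine exactly which multitwists about nonseparating curves give acylindrically hyperbolic quotients. The answer depends on the exponent sum and on an obstruction coming from higher spin structures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A non-elementary hyperbolic group remains non-elementary hyperbolic after a suitable large power of an element is killed. The search for an analogous theorem for the mapping class group $\Mod(S)$ has been one of the main uses of rotating families~\cite{DGO} and of the projection complexes of Bestvina--Bromberg--Fujiwara~\cite{BBF}. The difficulty lies with reducible elements, whose conjugates can commute with one another.

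The known results are positive. Building on their work with Margalit~\cite{CMM}, Clay--Mangahas showed that $\Mod(S)/\nc{f^n}$ is acylindrically hyperbolic for suitable $n$ when $f$ is pseudo-Anosov on a subsurface that overlaps all of its translates~\cite{CM}. Dahmani--Hagen--Sisto proved the same for quotients by powers of Dehn twists~\cite{DHS}, using Dahmani's description of the kernel~\cite{Dahmani}. Hierarchical hyperbolicity is known for quotients by powers of pseudo-Anosov elements~\cite{BHS}, for quotients by powers of all Dehn twists~\cite{BHMS}, and for random quotients~\cite{ABMNR}. Mangioni--Sisto asked whether the quotient by suitable powers of an arbitrary finite set of mapping classes is hierarchically hyperbolic, and obtained positive results for the five-holed sphere~\cite[Question~3]{MS}. A positive answer is stated as a conjecture in~\cite[Section~4]{FFMS}.

We show that no theorem of this generality holds, for either kind of hyperbolicity. The failure already occurs for a product of two commuting Dehn twists.

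Throughout, $S$ is a closed oriented surface of genus $g \geq 3$. A \emph{nonseparating multitwist} is a mapping class
\[ f = T_{c_1}^{m_1}\cdots T_{c_r}^{m_r} \]
where $r \geq 1$, the $c_i$ are distinct, pairwise disjoint, nonseparating curves and the $m_i$ are nonzero integers. The union of the $c_i$ is allowed to separate. We call $f$ \emph{primitive} if $\gcd(m_1,\dots,m_r) = 1$. Since we will be taking powers, assuming this loses nothing. Let $D_n$ be the normal subgroup generated by the $n$th powers of the Dehn twists about nonseparating curves. Let $\I$ be the Torelli group, that is, the kernel of the action $\Psi \colon \Mod(S) \to \Sp(2g,\Z)$ on homology. The basic example of a nonseparating multitwist in $\I$ is a \emph{bounding pair map} $T_aT_b^{-1}$, where $a$ and $b$ are homologous.

In the statements below, $n_0$ is a positive integer that depends only on $S$. It is chosen in Section~\ref{sec:twists}.

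\begin{theorem}\label{thm:torelli}
Let $f$ be a primitive nonseparating multitwist that lies in $\I$, let $n \geq 1$, and let $Q = \Mod(S)/\nc{f^n}$.
\begin{enumerate}
\item The natural homomorphism
\[ Q \to \Sp(2g,\Z) \times \bigl(\Mod(S)/D_n\bigr) \]
has image of finite index, and its kernel is finitely generated and virtually abelian.
\item The group $Q$ contains the integral Heisenberg group.
\item If $n$ is a multiple of $n_0$, then $Q$ is not residually finite.
\end{enumerate}
\end{theorem}

Thus a single relation, however deep, splits a higher rank lattice off the mapping class group. Hierarchically hyperbolic groups are semihyperbolic~\cite{HHP}, and polycyclic subgroups of semihyperbolic groups are virtually abelian~\cite{AB}. The second item therefore disproves the conjecture of Mangioni--Sisto.

\begin{corollary}\label{cor:not hhg}
If $f$ is a bounding pair map and $n \geq 1$, then $\Mod(S)/\nc{f^n}$ is not isomorphic to a subgroup of a hierarchically hyperbolic group.
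\end{corollary}

Our second theorem settles the question of acylindrical hyperbolicity for all nonseparating multitwists. Its statement needs two definitions.

Suppose $a$ and $b$ are distinct, disjoint, oriented nonseparating curves with the same homology class. They cut $S$ into two pieces, whose genera are positive and sum to $g-1$. The \emph{height} $h(a,b) \in \Z/(g-1)$ is the genus of the piece to the left of $a$. We set $h(a,a) = 0$.

Now sort the curves of $f$ according to their homology classes up to sign. Choose oriented curves $b_1,\dots,b_s$ among the $c_i$, one from each class, and orient every $c_i$ so that it is homologous to one of them. For a complex number $\zeta$ with $\zeta^{g-1} = 1$, put
\[ P_j(\zeta) = \sum_{[c_i] = [b_j]} m_i\, \zeta^{h(b_j,c_i)}. \]
We say that $f$ is \emph{resonant} if at least one of the following holds:
\begin{itemize}
\item $m_1 + \cdots + m_r = 0$;
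\item there is a $\zeta$ with $\zeta^{g-1} = 1$ and $P_1(\zeta) = \cdots = P_s(\zeta) = 0$.
\end{itemize}
Other choices change $P_j(\zeta)$ only by complex conjugation and multiplication by powers of $\zeta$, so resonance depends only on $f$.

\begin{theorem}\label{thm:classification}
Let $f$ be a primitive nonseparating multitwist and let $n$ be a positive multiple of $n_0$. Then $\Mod(S)/\nc{f^n}$ is acylindrically hyperbolic if and only if $f$ is not resonant. In that case $\nc{f^n}$ has finite index in $D_n$.
\end{theorem}

For example, let $a$ and $b$ be nonseparating curves that cobound a subsurface of genus one. The quotient by $(T_aT_b)^n$ is acylindrically hyperbolic when $g$ is even, and it is not when $g$ is odd.

Both theorems come from one algebraic fact, Proposition~\ref{prop:commute}. There is a finite index subgroup $\J$ of $\I$ such that any normal subgroup of $\Mod(S)$ that contains a nonseparating multitwist also contains $[\J,D_k]$ for some $k \neq 0$. To prove this, we move one curve $c$ of the multitwist while keeping the others fixed. In the quotient, a power of $T_c$ is then identified with the same power of the twist about the new curve. Producing relations in a normal closure in this way is a classical technique, which was developed systematically by Lanier--Margalit~\cite{LM}. The new point is that these identifications propagate until the power of $T_c$ depends, up to finite ambiguity, only on the homology class of $c$. The quotient therefore has two large normal subgroups that commute.

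To decide when the image of $D_k$ is infinite, we study its homomorphisms to $\R$. Dahmani's presentation~\cite{Dahmani} lets us build such homomorphisms out of the winding number functions of Chillingworth and Humphries--Johnson~\cite{Chillingworth,HJ}. The same presentation gives a homomorphism to Deligne's central extension of $\Sp(2g,\Z)$~\cite{Deligne}, and this is why residual finiteness fails.

\subsection{Outline of Paper}
Section~\ref{sec:prelims} states the results that we quote. In Section~\ref{sec:sliding} we introduce a move on curves, called sliding, and describe the equivalence relation that it generates. Section~\ref{sec:closures} applies this to normal closures of multitwists, and Theorem~\ref{thm:torelli} is proved in Section~\ref{sec:proof torelli}. Section~\ref{sec:balanced} interprets resonance in terms of functions on the set of curves, which leads to the proof of Theorem~\ref{thm:classification} in Section~\ref{sec:proof classification}. Section~\ref{sec:examples} gives examples and records what we leave open.

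\section{Twists, the Torelli Group and Dual Graphs}\label{sec:prelims}

We write $G = \Mod(S)$. Curves are essential, simple and closed, and are taken up to isotopy. The algebraic intersection form is denoted $\grp{\cdot,\cdot}$. We freely use the change of coordinates principle and the basic properties of Dehn twists from~\cite{FM}. In particular, $\Psi$ is surjective; if $c$ and $d$ meet once then $T_dT_c(d) = c$; and any two nonseparating curves are joined by a sequence of curves in which consecutive terms meet once.

\subsection{Powers of Dehn Twists}\label{sec:twists}

There is a positive integer $n_0$, which we take to be divisible by $2g-2$, such that the following two theorems hold for every positive multiple $n$ of $n_0$.

\begin{theorem}[{Dahmani~\cite[Theorems~1 and~2.2]{Dahmani}}]\label{thm:dahmani}
The subgroup of $G$ generated by the $n$th powers of all Dehn twists has a presentation with one generator $t_c = T_c^n$ for each curve $c$, and with the relations
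\[ t_c\, t_d\, t_c^{-1} = t_{T_c^n(d)} \]
for all curves $c$ and $d$.
\end{theorem}

These relations include the commutation of twists about disjoint curves.

\begin{theorem}[{Dahmani--Hagen--Sisto~\cite{DHS}}]\label{thm:dhs}
The group $G/D_n$ is acylindrically hyperbolic.
\end{theorem}

Since $D_n$ involves only nonseparating curves, we explain how this form of the result is obtained. The general statement~\cite[Theorem~2.1]{DHS} concerns a group acting on a hyperbolic graph whose vertices carry a composite projection system with the bounded geodesic image property. It says that the quotient by a composite rotating family with large enough rotation constant is hyperbolic, and that a non-elementary action with a WPD element descends to another such action. The hypotheses are verified in~\cite[Section~5]{DHS} for the curve graph and the groups $\grp{T_c^n}$. The projection and rotation axioms pass to the $G$--invariant set of nonseparating curves. Hyperbolicity, bounded geodesic images and WPD elements pass to the subgraph that these curves span, because it is isometrically embedded. Indeed, the two neighbors of a separating curve on a geodesic lie on the same side of it, so it can be replaced by a nonseparating curve on the other side.

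To show that a group is not acylindrically hyperbolic we use the following fact.

\begin{lemma}[{\cite[Sections~6 and~7]{Osin}}]\label{lem:centralizer}
In an acylindrically hyperbolic group, every infinite normal subgroup has finite centralizer.
\end{lemma}

The reason is that such a subgroup contains two independent loxodromic elements for any non-elementary acylindrical action of the group on a hyperbolic space.

\subsection{The Torelli Group and the Symplectic Group}\label{sec:torelli}

Let $\J$ be the subgroup of $\I$ generated by all commutators and all $(g-1)$st powers of elements of $\I$. It is normal in $G$. Johnson proved that $\I$ is finitely generated~\cite{Johnson}, so $\J$ has finite index in $\I$.

Let $\widetilde{\Sp}$ be the preimage of $\Sp(2g,\Z)$ in the universal cover of $\Sp(2g,\R)$. It is a central extension of $\Sp(2g,\Z)$ by an infinite cyclic group $C$.

\begin{theorem}\label{thm:symplectic}
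Let $\Gamma$ be a finite index subgroup of $\Sp(2g,\Z)$, where $g \geq 3$.
\begin{enumerate}
\item \textup{(Kazhdan, Margulis; see~\cite{Margulis})} The abelianization of $\Gamma$ is finite, and every infinite normal subgroup of $\Gamma$ has finite index.
\item \textup{(Borel~\cite{Borel}; see~\cite{Tshishiku} for the range)} The finitely generated abelian group $H_2(\Gamma;\Z)$ has rank one.
\item \textup{(Deligne~\cite{Deligne})} The group $\widetilde{\Sp}$ is not residually finite.
\end{enumerate}
\end{theorem}

The first item has a consequence that we use several times.

\begin{lemma}\label{lem:finite index}
If $N$ is a normal subgroup of $G$ and $\Psi(N)$ is infinite, then $\J N$ has finite index in $G$. This applies to $N = D_k$ for every $k \neq 0$.
\end{lemma}

We also need a connectivity theorem.

\begin{theorem}[Putman~\cite{Putman}]\label{thm:putman}
Any two oriented nonseparating curves in $S$ with the same homology class are joined by a sequence of oriented curves in that class in which consecutive terms are disjoint.
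\end{theorem}

\subsection{Dual Graphs}\label{sec:dual}

Let $c_1,\dots,c_r$ be distinct, pairwise disjoint, oriented nonseparating curves. The components of $S$ cut along these curves will be called \emph{pieces}. The \emph{dual graph} has a vertex for each piece and an edge for each $c_i$. Every edge lies on an embedded cycle. Every embedded cycle is realized by a curve that crosses once each $c_i$ on the cycle and misses the others.

\begin{lemma}\label{lem:two cycles}
There are classes $e,x \in H_1(S;\Z)$ with the following properties.
\begin{enumerate}
\item We have $\grp{[c_1],e} = 1$ and $\grp{[c_1],x} = \grp{e,x} = 0$.
\item The class $x$ is zero or primitive.
\item If $[c_i] \neq \pm[c_1]$, then $[c_i]$ is orthogonal to at least one of $e$ and $e+x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find two embedded cycles through $c_1$ such that every edge they share is homologous to $\pm c_1$. If $c_1$ is a loop, use this loop twice. Otherwise delete $c_1$ from the dual graph. If an edge $c_i$ now separates the endpoints of $c_1$, then $c_1 \cup c_i$ separates $S$, and so $[c_i] = \pm[c_1]$. Double each such edge. By Menger's theorem the endpoints of $c_1$ are then joined by two edge-disjoint paths, and these give the two cycles.

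Let $e$ and $e'$ be the classes of curves that realize the cycles, with $\grp{[c_1],e} = \grp{[c_1],e'} = 1$. If the cycles coincide, take $e' = e$. If they do not, add a multiple of $[c_1]$ to $e'$ so that $\grp{e,e'} = 0$; this changes no $\grp{[c_i],e'}$. Set $x = e'-e$. The first and third items are clear. When the cycles differ, some $c_i$ lies on exactly one of them. Then $\grp{[c_i],x} = \pm 1$, so $x$ is primitive.
\end{proof}

The next lemma is part of Vautaw's description of the multitwists in $\I$~\cite{Vautaw}.

\begin{lemma}\label{lem:not torelli}
If $f$ is a nonseparating multitwist and $P_j(1) \neq 0$ for some $j$, then $\Psi(f)$ has infinite order.
\end{lemma}

\begin{proof}
Up to a sign convention, $\Psi(f^k)(y) = y + k\sum_i m_i\grp{y,[c_i]}[c_i]$. Apply Lemma~\ref{lem:two cycles} with $b_j$ in the role of $c_1$. Then $\grp{\Psi(f^k)(e),e+x} = \pm kP_j(1)$, which is unbounded in $k$.
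\end{proof}

\section{Sliding Curves}\label{sec:sliding}

This section contains the main tool of the paper, Proposition~\ref{prop:slide}. It is a statement about curves, and no quotient group is involved.

\p{Standard pairs.} A pair of curves $(c,d)$ is \emph{standard} if $c$ and $d$ meet in two points, with opposite signs, and $S \setminus (c \cup d)$ is connected. A regular neighborhood of $c \cup d$ is then a four-holed sphere whose complement is a connected surface of genus $g-3$. By change of coordinates, $G$ acts transitively on the standard pairs of unoriented curves.

\p{Slides.} If $c$ is an oriented curve and $(c,d)$ is standard, we say that $T_d(c)$ is obtained from $c$ by a \emph{slide}. Slides generate a $G$--invariant equivalence relation on the set of oriented nonseparating curves. We write $\bar c$ for the class of $c$ and $\X$ for the set of classes. A slide does not change the homology class. Hence $\X$ is the disjoint union of sets $\X_v$, one for each primitive $v \in H_1(S;\Z)$.

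\medskip

For a nonseparating curve $b$, let $G_b$ be the image in $G$ of the mapping class group of $S$ cut along $b$.

\begin{lemma}\label{lem:generate}
Let $a$ and $b$ be distinct, disjoint, homologous oriented nonseparating curves. There is a curve $d$ disjoint from $b$ such that $(a,d)$ is standard and $G_b$ is generated by $T_d$ together with the twists about curves disjoint from $a \cup b$. In particular, $G_b$ fixes $\bar a$.
\end{lemma}

\begin{proof}
Let $R$ be $S$ cut along $b$. It has genus $\gamma = g-1 \geq 2$, and $a$ separates its two boundary components. Cap one boundary component with a disk containing a marked point $p$, and call the result $\hat R$. In $\hat R$ the curve $a$ bounds a subsurface that contains $p$ and has genus $h$, where $1 \leq h < \gamma$.

Take the Humphries curves in $\hat R$. They consist of a chain $x_1,\dots,x_{2\gamma}$ and a boundary component $x_0$ of a neighborhood of $x_1 \cup x_2 \cup x_3$. Their complement is the union of a disk and a collar of $\partial \hat R$, and the collar is adjacent to $x_1$. By change of coordinates, we may assume that $p$ lies in this collar very close to $x_1$, and that $a$ is the boundary of a regular neighborhood of $x_1 \cup \cdots \cup x_{2h}$ that contains $p$. The only Humphries curve that meets $a$ is then $d = x_{2h+1}$. It meets $a$ twice, with opposite signs. One arc of $d \setminus a$ crosses $x_{2h}$ once, and the other crosses $x_{2h+2}$ once. So neither arc separates its side of $R \setminus a$. The two sides are joined across $b$ in $S$, and therefore $(a,d)$ is standard.

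Let $H \leq \Mod(\hat R,p)$ be generated by $T_d$ and the twists about curves disjoint from $a$. The kernel of $\Mod(R) \to \Mod(\hat R,p)$ is generated by a boundary twist, so it suffices to show that $H = \Mod(\hat R,p)$. Let $R_0$ be the union of the complementary disk with a neighborhood of the Humphries curves that is thin enough to miss $p$. The Humphries twists generate $\Mod(R_0)$~\cite[Section~4.4]{FM}. Thus $H$ contains $\Mod(R_0)$, which splits the Birman exact sequence
\[ 1 \to \pi_1(\hat R,p) \to \Mod(\hat R,p) \to \Mod(\hat R) \to 1. \]
The push of $p$ along a loop parallel to $x_1$ lies in $H$, as it is a product of twists disjoint from $a$. Identify $\pi_1(\hat R,p)$ with the fundamental group of $R_0$ based at a boundary point near $p$. Our loop is simple and nonseparating, so its $\Mod(R_0)$--orbit contains, up to inversion, each element of a standard free basis. Hence $H$ contains $\pi_1(\hat R,p)$, and $H = \Mod(\hat R,p)$.

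For the last statement, $T_d$ fixes $\bar a$ by the definition of a slide, and the other generators fix $a$.
\end{proof}

\begin{proposition}\label{prop:slide}
There is a permutation $\sigma$ of $\X$ with the following properties.
\begin{enumerate}
\item We have $\sigma^{g-1} = 1$, and $\sigma$ commutes with the action of $G$.
\item If $a$ and $b$ are disjoint and homologous, then $\bar a = \sigma^{h(b,a)}(\bar b)$.
\item The orbits of $\sigma$ are the sets $\X_v$.
\item On each $\X_v$, every element of $\I$ acts as a power of $\sigma$. In particular, $\J$ acts trivially on $\X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an oriented nonseparating curve $b$ and $j \in \Z/(g-1)$. The curves $a$ with $h(b,a) = j$ form a single $G_b$--orbit. By Lemma~\ref{lem:generate} they all lie in one class, which we call $\sigma_j(b)$. Note that $\sigma_0(b) = \bar b$.

Any one or two disjoint homologous oriented nonseparating curves belong to a \emph{necklace}. By this we mean a family of $g-1$ disjoint homologous curves that cut $S$ into pieces of genus one. Heights are additive within a necklace, and every height occurs relative to each of its members.

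We claim that $\sigma_j(c)$ depends only on $\bar c$. Let $(c,d)$ be a standard pair. All standard pairs are equivalent under $G$, so Lemma~\ref{lem:generate} provides a curve $b \neq c$ that is homologous to $c$ and disjoint from $c \cup d$. In a necklace containing $b$ and $c$, choose $a$ with $h(c,a) = j$. The twist $T_d$ lies in $G_b$, and hence fixes $\bar a$. This is Lemma~\ref{lem:generate} if $a \neq b$, and is obvious if $a = b$. Since $h(T_d(c),T_d(a)) = j$, we obtain
\[ \sigma_j(T_d(c)) = T_d(\bar a) = \bar a = \sigma_j(c), \]
which proves the claim.

Thus each $\sigma_j$ is a map $\X \to \X$. Computing in a necklace gives $\sigma_i\sigma_j = \sigma_{i+j}$. Set $\sigma = \sigma_1$. The first two items follow, because $G$ preserves heights. The third follows from the second and Theorem~\ref{thm:putman}.

Finally, an element $u \in \I$ preserves $\X_v$. It agrees with some power of $\sigma$ at one point of $\X_v$. As $u$ commutes with $\sigma$, it agrees with that power on all of $\X_v$. So $\I$ acts on $\X_v$ through a cyclic group of order dividing $g-1$, and $\J$ acts trivially.
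\end{proof}

\section{Normal Closures of Multitwists}\label{sec:closures}

We now show that some curve of a nonseparating multitwist can always be moved without disturbing the others, and we draw the algebraic consequences.

\begin{lemma}\label{lem:room}
Let $c_1,\dots,c_r$ be distinct, pairwise disjoint, nonseparating curves, with $r \geq 1$. There are an index $i$ and a curve $d$, disjoint from $c_j$ for all $j \neq i$, such that either $d$ meets $c_i$ once or $(c_i,d)$ is standard.
\end{lemma}

\begin{proof}
If the dual graph has a loop, the first alternative holds. So assume that it has none. For a piece $Y$, let $V_Y$ be the image of $H_1(Y;\Q)$ in $H_1(S;\Q)$. It is spanned by classes of curves in $Y$, where we allow curves parallel to the boundary.

Let $c$ be a boundary curve of $Y$. If $Y$ has positive genus, then $\dim V_Y \geq 3$. If $Y$ is planar, then it has at least three boundary curves. An embedded cycle through $c$ misses one of them, and the class of that curve is independent of $[c]$. So $\dim V_Y \geq 2$ in all cases.

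Suppose that $\dim(V_Y + V_{Y'}) = 2$ for all adjacent pieces $Y$ and $Y'$. Then every piece is planar and all the $V_Y$ coincide. When every piece is planar, the classes $[c_i]$ span a subspace of dimension $g$. This contradicts $g \geq 3$.

Hence some $c_i$ has pieces $Y$ and $Y'$ on its two sides with $\dim(V_Y + V_{Y'}) \geq 3$. Modulo $[c_i]$, both spaces are nonzero and their sum has dimension at least two. So there are curves $y \subset Y$ and $y' \subset Y'$ such that $[y]$, $[y']$ and $[c_i]$ are linearly independent. In particular, $S \setminus (y \cup y' \cup c_i)$ is connected. Join $y$ to $y'$ by an arc $\alpha$ that crosses $c_i$ once and misses the other $c_j$. Let $d$ be the band sum of $y$ and $y'$ along $\alpha$. A regular neighborhood of $y \cup y' \cup c_i \cup \alpha$ is a four-holed sphere filled by $c_i$ and $d$, which meet twice. Its complement is obtained from $S \setminus (y \cup y' \cup c_i)$ by cutting along two arcs whose endpoints lie on four different boundary components, so it is connected. Thus $(c_i,d)$ is standard.
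\end{proof}

\begin{proposition}\label{prop:commute}
Let $N$ be a normal subgroup of $G$ that contains a nonseparating multitwist $F = T_{c_1}^{k_1} \cdots T_{c_r}^{k_r}$. There is a $k \in \{k_1,\dots,k_r\}$ such that, for nonseparating $c$, the image of $T_c^k$ in $G/N$ depends only on $\bar c$. Consequently $[\J,D_k] \leq N$.
\end{proposition}

\begin{proof}
Take $i$ and $d$ from Lemma~\ref{lem:room} and let $k = k_i$. Then $N$ contains
\[ T_d F T_d^{-1} F^{-1} = T_{T_d(c_i)}^{k}\, T_{c_i}^{-k} \]
and all of its conjugates. If $(c_i,d)$ is standard, it follows that the image of $T_c^k$ is unchanged by every slide. If $d$ meets $c_i$ once, then so does $T_d(c_i)$. In this case $T_c^k$ and $T_{c'}^k$ have the same image whenever $c$ and $c'$ meet once, and hence whenever $c$ and $c'$ are nonseparating.

Let $u \in \J$. We have $uT_c^ku^{-1} = T_{u(c)}^k$, and $u$ fixes $\bar c$ by Proposition~\ref{prop:slide}(4). So $u$ commutes with each generator of $D_k$ modulo $N$.
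\end{proof}

We do not control which exponent $k$ occurs. The next lemma shows that this matters only up to finite index.

\begin{lemma}\label{lem:all exponents}
Let $N$ and $F$ be as in Proposition~\ref{prop:commute}, and suppose that $N$ also contains $D_a$ for some $a \neq 0$. Then $N$ has finite index in $D_{k_1}\cdots D_{k_r}N$.
\end{lemma}

\begin{proof}
We induct on $r$. Let $k = k_i$ be given by Proposition~\ref{prop:commute}. The image of $T_{c_i}^k$ in $G/N$ has finite order. It has finitely many conjugates, because $\J N$ has finite index in $G$ by Lemma~\ref{lem:finite index}. A finite, conjugation invariant set of elements of finite order generates a finite group (Dicman's lemma). So $N$ has finite index in $D_kN$. If $r = 1$ we are done. Otherwise $D_kN$ contains the multitwist obtained from $F$ by deleting $c_i$, and the inductive hypothesis applies to it.
\end{proof}

The following corollary is the starting point for both main theorems.

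\begin{corollary}\label{cor:setup}
Let $f$ be a primitive nonseparating multitwist, let $n \geq 1$, and set $N = \nc{f^n}$ and $Q = G/N$. There is a nonzero multiple $k$ of $n$ such that the following hold, where $A$ and $B$ denote the images of $\J$ and $D_k$ in $Q$.
\begin{enumerate}
\item For nonseparating $c$, the image of $T_c^k$ in $Q$ depends only on $\bar c$.
\item The normal subgroups $A$ and $B$ commute, and $AB$ has finite index in $Q$.
\item The subgroup $B$ has finite index in $D_n/N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:commute} to $F = f^n$. Together with Lemma~\ref{lem:finite index}, this gives the first two items. Since $f$ is primitive, we have $D_{nm_1}\cdots D_{nm_r} = D_n$, and this group contains $N$. The third item is now Lemma~\ref{lem:all exponents} applied to $D_kN$.
\end{proof}

\section{Proof of Theorem~\ref{thm:torelli}}\label{sec:proof torelli}

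When $f$ lies in $\I$, the action on homology descends to $Q$. The proof rests on the observation that $B$ is then close to being a central extension of a lattice.

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
We use the notation of Corollary~\ref{cor:setup}. Since $N \leq \I \cap D_n$, the homomorphism in the statement is defined, and its kernel is $K = (\I \cap D_n)/N$. Let $K_0 = A \cap B$. As $A$ has finite index in $\I/N$ and $B$ has finite index in $D_n/N$, the group $K_0$ has finite index in $K$. It is normal in $Q$ and central in $AB$. The map $\Psi \colon B \to \Sp(2g,\Z)$ has kernel $B \cap K$, and its image has finite index by Theorem~\ref{thm:symplectic}(1).

\p{Proof of (1).} The image of $Q$ contains $\Psi(D_n) \times 1$ and $1 \times (\I D_n/D_n)$. Each of these has finite index in its factor, so the image has finite index in the product. It follows that $Q/K$ is finitely presented, and therefore so is $Q/K_0$. As $Q$ is finitely generated, $K_0$ is the normal closure of finitely many elements. Each of them is centralized by $AB$, and so has finitely many conjugates. Hence $K_0$ is a finitely generated abelian group.

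\p{Proof of (2).} The group $\Sp(2g,\Z)$ contains $\mathrm{SL}(3,\Z)$, so each of its finite index subgroups contains a copy of the Heisenberg group. Lift two generators of such a copy from $\Psi(B)$ to $B$, and let $L$ be the subgroup that the lifts generate. The quotient of $L$ by the central subgroup $L \cap K_0$ is finite-by-nilpotent, hence virtually nilpotent. So $L$ is finitely generated and virtually nilpotent. It is not virtually abelian, since it maps onto the Heisenberg group. Thus $L$ contains a nonabelian torsion-free nilpotent group, and every such group contains the Heisenberg group.

\p{Proof of (3).} We first lift $\Psi$ to a homomorphism $\lambda \colon D_n/N \to \widetilde{\Sp}$. For a curve $c$, write $\Psi(T_c) = 1 + X_c$. The matrix $X_c$ lies in the Lie algebra of $\Sp(2g,\R)$, and $X_cX_d = 0$ when $c$ and $d$ are equal or disjoint. Let $\exp$ be the exponential map of the universal cover. Then $\exp(nX_c)$ is a lift of $\Psi(T_c^n)$. Since $X_{\phi(d)} = \Psi(\phi)X_d\Psi(\phi)^{-1}$ for all $\phi \in G$, these lifts satisfy the relations of Theorem~\ref{thm:dahmani}. So $\lambda(T_c^n) = \exp(nX_c)$ defines a homomorphism, which we restrict to $D_n$. For $\phi \in G$ we have $1 = \Psi(\phi f\phi^{-1}) = 1 + \sum_i m_iX_{\phi(c_i)}$, and therefore
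\[ \lambda(\phi f^n\phi^{-1}) = \exp\Bigl(n\sum_i m_iX_{\phi(c_i)}\Bigr) = 1. \]
Hence $\lambda$ descends to $D_n/N$.

Suppose for a contradiction that $Q$ is residually finite. Then so is $B$, and so is the quotient of $B$ by its center. The image of $B \cap K$ in that quotient is finite. Hence $B$ has a finite index subgroup $E$ such that $E \cap K$ is central in $E$. Let $\Gamma = \Psi(E)$ and $E' = [E,E]$. The five term exact sequence of the central extension $E \to \Gamma$ shows that $E' \cap K$ is a quotient of $H_2(\Gamma;\Z)$. By Theorem~\ref{thm:symplectic}(2), it is a finitely generated abelian group of rank at most one.

The group $\Lambda = \lambda(E')$ projects onto $[\Gamma,\Gamma]$, which has finite index in $\Sp(2g,\Z)$. If $\Lambda \cap C$ were trivial, then $\Lambda C \cong [\Gamma,\Gamma] \times \Z$ would be a residually finite subgroup of finite index in $\widetilde{\Sp}$, contrary to Theorem~\ref{thm:symplectic}(3). So $\Lambda \cap C$ is infinite, and $\Lambda$ has finite index in $\widetilde{\Sp}$.

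Now $\Lambda \cap C = \lambda(E' \cap K)$, and the kernel of $\lambda$ on $E'$ is contained in $E' \cap K$. By the bound on the rank, this kernel is finite. Thus $\Lambda$ is the quotient of a residually finite group by a finite normal subgroup, and so it is residually finite. This contradicts Theorem~\ref{thm:symplectic}(3).
\end{proof}

\section{Balanced Functions}\label{sec:balanced}

Fix a nonseparating multitwist $f = T_{c_1}^{m_1}\cdots T_{c_r}^{m_r}$. A real valued function $w$ on the set of unoriented nonseparating curves is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\sum_{i=1}^r m_i\, w(\phi(c_i)) = 0 \quad \text{for all } \phi \in G.
\end{equation}
The two lemmas of this section show that resonance governs the existence of balanced functions with suitable invariance properties.

\begin{lemma}\label{lem:vanishing}
Suppose that $f$ is not resonant. If $w$ is a bounded balanced function and $w(c)$ depends only on $\bar c$, then $w = 0$.
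\end{lemma}

\begin{proof}
Regard $w$ as a function on $\X$, and let $\sigma$ act on functions by precomposition. By Proposition~\ref{prop:slide}, equation~\eqref{eq:balanced} reads
\begin{equation}\label{eq:polynomial}
\sum_{j=1}^s \bigl(P_j(\sigma)w\bigr)(\phi(\bar b_j)) = 0 \quad \text{for all } \phi \in G.
\end{equation}

\p{Step 1: $w(c)$ depends only on the homology class of $c$.} Fix $j$ and let $l \neq j$. The complement of $b_j \cup b_l$ is connected and has genus $g-2 \geq 1$. So there is a curve $a$ with $h(b_j,a) = 1$ such that $b_l$ lies outside the genus one piece to the left of $b_j$, and does not separate the other piece. Choose a curve $d$ that meets each of $b_j$ and $a$ once and misses $b_l$. The element
\[ u_l = T_d\,T_a\,T_{b_j}^{-1}\,T_d^{-1} \]
lies in $\I$ and fixes $b_l$. It takes $b_j$ to $a$, since $T_{b_j}^{-1}T_d^{-1}(b_j) = d$ and $T_dT_a(d) = a$. By Proposition~\ref{prop:slide}(4), $u_l$ acts trivially on $\X_{[b_l]}$ and as $\sigma$ on $\X_{[b_j]}$.

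For $L \subseteq \{1,\dots,s\} \setminus \{j\}$, let $u_L$ be the product of the $u_l$ with $l \in L$. Its action on $\X$ does not depend on the order of the factors. Replace $\phi$ by $\phi u_L$ in~\eqref{eq:polynomial}, multiply by $(-1)^{|L|}$, and sum over $L$. For each $l \neq j$, the terms with index $l$ cancel in pairs. Since $G$ is transitive on $\X$, what remains is the identity
\[ (1-\sigma)^{s-1}P_j(\sigma)\,w = 0. \]
This holds for every $j$. Write $w$ as a sum of complex eigenfunctions $w_\zeta$ of $\sigma$, where $\zeta^{g-1} = 1$. For each $\zeta$ there is a $j$ with $P_j(\zeta) \neq 0$, so $w_\zeta = 0$ whenever $\zeta \neq 1$. Thus $w$ is invariant under $\sigma$, and Proposition~\ref{prop:slide}(3) completes this step.

\p{Step 2: $w$ is constant.} We now view $w$ as an even function on primitive homology classes. It satisfies
\begin{equation}\label{eq:homology}
\sum_{j=1}^s P_j(1)\, w(M[b_j]) = 0 \quad \text{for all } M \in \Sp(2g,\Z).
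\end{equation}
As $\sum_j P_j(1) = \sum_i m_i \neq 0$, we may assume that $P_1(1) \neq 0$. Take $e_0$ and $x_0$ from Lemma~\ref{lem:two cycles}, with $b_1$ in the role of $c_1$. For a class $y$, let $\tau_y(v) = v + \grp{v,y}y$. The transvections $\tau = \tau_{e_0}$ and $\tau' = \tau_{e_0+x_0}$ commute, and each $[b_j]$ with $j \neq 1$ is fixed by at least one of them. Add the instances of~\eqref{eq:homology} for $M$ and $M\tau\tau'$, and subtract those for $M\tau$ and $M\tau'$. Only the terms with $j = 1$ survive, and we get
\begin{equation}\label{eq:four term}
w(v) - w(v+e) - w(v+e+x) + w(v+2e+x) = 0
\end{equation}
for every triple $(v,e,x)$ in the $\Sp(2g,\Z)$--orbit of $([b_1],e_0,x_0)$. This orbit consists of all triples with $\grp{v,e} = 1$ and $x$ orthogonal to $v$ and $e$, where $x$ is zero if $x_0 = 0$ and is primitive otherwise.

Fix a primitive class $e$. For $v$ with $\grp{v,e} = 1$, set $\Delta(v) = w(v+e) - w(v)$. Equation~\eqref{eq:four term} says that $\Delta(v+e+x) = \Delta(v)$. We claim that $\Delta(v+e) = \Delta(v)$. This is immediate if $x_0 = 0$. Otherwise, as $g \geq 3$, the orthogonal complement of $v$ and $e$ contains pairwise orthogonal primitive classes $x_1,x_2,x_3$ with sum zero. Using $x_1$ and then $-x_1$ gives $\Delta(v+2e) = \Delta(v)$. Using $x_1$, $x_2$ and $x_3$ in turn gives $\Delta(v+3e) = \Delta(v)$. These identities hold for all $v$, and the claim follows.

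So the sequence $w(v+te)$, $t \in \Z$, is an arithmetic progression. It is bounded, and therefore $w(v+e) = w(v)$. Any $v'$ with $\grp{v,v'} = 1$ has the form $v+e$ with $\grp{v,e} = 1$. Hence $w$ agrees on any two curves that meet once, and so it is constant.

\medskip

Finally, a constant balanced function is zero, because $\sum_i m_i \neq 0$.
\end{proof}

\p{Winding numbers.} For the converse, fix a vector field on $S$ with a single zero. That zero has index $2-2g$, so the winding number of an oriented curve $c$ with respect to the vector field gives an isotopy invariant $\omega(c) \in \Z/(2g-2)$. Such a function is also known as a $(2g-2)$--spin structure. With suitable sign conventions it has the following properties~\cite{Chillingworth,HJ}.
\begin{itemize}
\item Reversing the orientation of $c$ changes the sign of $\omega(c)$.
\item We have $\omega(T_d(c)) = \omega(c) + \grp{[c],[d]}\,\omega(d)$.
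\item If some oriented curves bound a subsurface $Y$ that lies to their left, then their winding numbers sum to $\chi(Y)$.
\end{itemize}
In particular, $\omega(a) = \omega(b) + 2h(b,a)$ when $a$ and $b$ are disjoint and homologous.

\begin{lemma}\label{lem:existence}
If $f$ is resonant, then there is a nonzero balanced function that is invariant under $T_d^{2g-2}$ for every curve $d$.
\end{lemma}

\begin{proof}
If $\sum_i m_i = 0$, take $w = 1$. Otherwise let $\zeta$ be a common zero of the $P_j$ with $\zeta^{g-1} = 1$. Choose $\xi$ with $\xi^2 = \zeta$, so that $\xi^{2g-2} = 1$, and define
\[ w(c) = \operatorname{Re}\, \xi^{\omega(c)}. \]
By the first two properties of $\omega$, this does not depend on the orientation of $c$ and is invariant under every $T_d^{2g-2}$. For $\phi \in G$ we have
\[ \sum_{i=1}^r m_i\, w(\phi(c_i)) = \operatorname{Re} \sum_{j=1}^s \xi^{\omega(\phi(b_j))} P_j(\zeta) = 0, \]
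so $w$ is balanced. To see that $w \neq 0$, let $c$ and $d$ meet once. If $w(c) = w(d) = 0$, then $\xi^{\omega(c)}$ and $\xi^{\omega(d)}$ are both square roots of $-1$, and so $w(T_d(c)) = \pm 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:classification}}\label{sec:proof classification}

The proof comes down to whether the subgroup $B$ of Corollary~\ref{cor:setup} is finite, and the lemmas of the previous section decide this.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $N$, $Q$, $k$, $A$ and $B$ be as in Corollary~\ref{cor:setup}.

Suppose first that $f$ is resonant. Take $w$ from Lemma~\ref{lem:existence} and extend it by zero to the separating curves. Since $2g-2$ divides $n$, we have $w(T_c^n(d)) = w(d)$ for all curves $c$ and $d$. By Theorem~\ref{thm:dahmani}, there is a homomorphism $D_n \to \R$ that sends $T_c^n$ to $w(c)$. As $w$ is balanced, this homomorphism vanishes on every conjugate of $f^n$, and hence on $N$. As $w \neq 0$, some nonseparating twist has infinite order in $Q$. So $B$ is infinite.

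The subgroup $A$ is infinite as well. Indeed, its image in $G/D_n$ has finite index by Lemma~\ref{lem:finite index}, and $G/D_n$ is infinite by Theorem~\ref{thm:dhs}. Since $A$ and $B$ commute, Lemma~\ref{lem:centralizer} shows that $Q$ is not acylindrically hyperbolic.

Now suppose that $f$ is not resonant. Then some $P_j(1)$ is nonzero, so $\Psi(N)$ is infinite by Lemma~\ref{lem:not torelli}. By Lemma~\ref{lem:finite index}, the subgroup $A$ has finite index in $Q$. For nonseparating $c$, let $q_c$ be the image of $T_c^k$ in $Q$. These elements generate $B$. They form a single conjugacy class and are centralized by $A$, so there are finitely many of them. Also $A \cap B$ is central and of finite index in $B$, so $[B,B]$ is finite by Schur's theorem.

Let $\theta \colon B \to \R$ be a homomorphism and put $w(c) = \theta(q_c)$. The function $w$ takes finitely many values, and $w(c)$ depends only on $\bar c$. It is balanced, because every conjugate of $f^k$ lies in $N$. By Lemma~\ref{lem:vanishing} we have $\theta = 0$. So the finitely generated group $B$ has finite abelianization, and therefore $B$ is finite.

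By Corollary~\ref{cor:setup}(3), the kernel $D_n/N$ of the map $Q \to G/D_n$ is finite. By Theorem~\ref{thm:dhs}, the group $G/D_n$ has a non-elementary acylindrical action on a hyperbolic space. The induced action of $Q$ is again non-elementary and acylindrical.
\end{proof}

\section{Examples}\label{sec:examples}

We finish by working out Theorem~\ref{thm:classification} in two cases. Here $n$ is a positive multiple of $n_0$ and $Q = \Mod(S)/\nc{f^n}$.

\subsection{First example}
Let $a$ and $b$ be a bounding pair that cuts off a piece of genus $h$, and let $f = T_a^pT_b^q$ with $p$ and $q$ coprime and nonzero. There is only one homology class, and $P_1(\zeta) = p + q\zeta^h$.
\begin{itemize}
\item If $|p| \neq |q|$, then $f$ is not resonant, so $Q$ is acylindrically hyperbolic.
\item If $p = -q$, then $f$ is a bounding pair map. The group $Q$ is not acylindrically hyperbolic, not hierarchically hyperbolic and not residually finite.
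\item If $p = q$, then $f$ is resonant exactly when $-1$ is the $h$th power of a $(g-1)$st root of unity. So $Q$ is acylindrically hyperbolic if and only if $(g-1)/\gcd(h,g-1)$ is odd.
\end{itemize}

\subsection{Second example}
Suppose that no two curves of $f$ are homologous, with either orientation. Then each $P_j$ is a nonzero constant. So $Q$ is acylindrically hyperbolic if and only if the exponent sum of $f$ is nonzero. In particular, if $a$ and $b$ are disjoint and $a \cup b$ does not separate, then $T_aT_b$ gives an acylindrically hyperbolic quotient and $T_aT_b^{-1}$ does not.

\medskip

Two questions are not addressed here. We do not treat multitwists that involve separating curves, where Lemma~\ref{lem:room} does not apply. We also do not decide whether $Q$ is hierarchically hyperbolic when $f$ lies outside $\I$. For a single nonseparating Dehn twist, that problem is discussed in~\cite[Section~4]{FFMS}.

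\end{document}
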